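\documentclass{amsart}

\usepackage[mathscr]{eucal}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\swapnumbers

\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Thm}[equation]{Theorem}

\theoremstyle{remark}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Not}[equation]{Notation}
\newtheorem{Exa}[equation]{Example}
\newtheorem{Cons}[equation]{Construction}
\newtheorem{Conv}[equation]{Convention}
\newtheorem{Hyp}[equation]{Hypothesis}
\newtheorem{Rem}[equation]{Remark}
\newtheorem{Rec}[equation]{Recollection}

\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\Perf}{Perf}
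\DeclareMathOperator{\SH}{SH}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\stmod}{stmod}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\newcommand{\cK}{\mathscr{K}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cQ}{\mathscr{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\St}[2]{\underline{#1}_{#2}}
\newcommand{\SKB}{\St{\cK}{B}}
\newcommand{\Verd}{/\!\!/}
\newcommand{\ideal}[1]{\langle #1\rangle}
\newcommand{\pot}[1]{^{\otimes #1}}
\newcommand{\wW}{\widetilde{W}}
\newcommand{\threestars}{\medbreak\begin{center}*\ *\ *\end{center}\medbreak}

\begin{document}

\title{Relative stable categories beyond the birational locus}
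\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Balmer and Stevenson proved that a rigid tensor-triangulated category and its stable category relative to an object agree on open pieces of their spectra. They asked whether this identification extends to a map between the whole spectra. We generalize their theorem to every quasi-compact open, and we answer their question in the negative, already for a line in the projective plane. We determine when an extension compatible with localization exists for noetherian schemes, and for stable module categories and equivariant spectra of finite groups. Finally, we show that the stable category relative to a regular closed point is the derived category of the blow-up.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

There are two ways of killing an object $B$ in a rigid tensor-triangulated category~$\cK$. Verdier localization removes the support of $B$ from the spectrum $\Spc(\cK)$ and leaves the rest untouched. A milder operation is to annihilate only those morphisms which factor through $B\otimes\cK$. This produces the \emph{relative stable category}
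\[
\pi\colon\cK\longrightarrow\SKB=\frac{\cK}{B\otimes\cK}\,,
\]
which originates in modular representation theory \cite{CPW98} and is triangulated by a theorem of Beligiannis \cite{Bel00}. Its geometry is harder to read, because the tensor functor $\pi$ is usually not exact.

The main general result is the Birationality Theorem of Balmer and Stevenson \cite[Theorem~8.7]{BSt21}, which has precursors in \cite{BaS19} and \cite{Car18}. If $U$ is the complement of $\supp(B)$, it provides an open $V\subseteq\Spc(\SKB)$ such that $\pi$ induces a tensor-triangulated equivalence $\cK(U)\cong\SKB(V)$, and hence a homeomorphism $V\cong U$. They ask whether this \emph{birational homeomorphism} extends to a continuous map
\[
\Spc(\SKB)\longrightarrow\Spc(\cK),
\]
and they construct such a map when the comparison map from $\Spc(\cK)$ to the homogeneous spectrum of $\End^\bullet(\unit)$ is a homeomorphism \cite[Remark~8.11]{BSt21}. We know of no later progress on this question. Some spectra of relative stable module categories are computed in \cite{BCS19}, and \cite{Car18} shows that non-noetherian behaviour must be expected.

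\threestars

This paper is about what happens over $\supp(B)$. We first show that the Birationality Theorem is one case of a statement about all quasi-compact opens.

\begin{Thm}[Theorem~\ref{thm:loc}]\label{thm:loc-intro}
For every quasi-compact open $W\subseteq\Spc(\cK)$ there is an explicit quasi-compact open $\wW\subseteq\Spc(\SKB)$ and a tensor-triangulated equivalence
\[
\SKB(\wW)\cong\big(\St{\cK(W)}{B}\big)^\natural
\]
compatible with the functors from $\cK$, where $\natural$ denotes idempotent completion. For $W=U$ we have $\wW=V$, and the right-hand side is $\cK(U)$.
\end{Thm}

One would like $\wW$ to be the preimage of $W$ under the desired map. However, that map need not exist, even as a mere map of topological spaces.

\begin{Thm}[Theorem~\ref{thm:no-map}]\label{thm:no-map-intro}
Let $X$ be a smooth quasi-projective variety over an algebraically closed field and let $Z\subsetneq X$ be a smooth projective subvariety of positive dimension. For $\cK=\Perf(X)$ and $B=\cO_Z$, no continuous map $\Spc(\SKB)\to\Spc(\cK)$ extends the birational homeomorphism.
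\end{Thm}

So the problem becomes to decide when there is a map. We say that $\pi$ \emph{induces a map on spectra} if there is a continuous extension $f$ such that $\pi$ descends to the local categories, $\cK\Verd f(\cP)\to\SKB\Verd\cP$, at every prime $\cP$. This is how the map attached to an exact tensor functor behaves. In three standard families we obtain a complete answer, with no restriction on $B$.

\begin{Thm}[Theorem~\ref{thm:schemes}, Example~\ref{exa:stmod}, Theorem~\ref{thm:SHG}]\label{thm:criteria-intro}
\leavevmode
\begin{enumerate}[\rm(a)]
\item Let $\cK=\Perf(X)$ for a noetherian scheme $X$. Then $\pi$ induces a map on spectra if and only if $\supp(B)\cap\{\tr(b)\neq1\}$ is affine for some $b\in\End(B)$. If $\supp(B)$ is nowhere dense, this just means that $\supp(B)$ is affine.
\item Let $\cK=\stmod(kG)$ for a finite group $G$. Then $\pi$ induces a map on spectra if and only if $\supp(B)$ is finite or $\SKB=0$.
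\item Let $\cK=\SH(G)^c$ for a finite group $G$. Then $\pi$ always induces a map on spectra.
\end{enumerate}
\end{Thm}

Theorem~\ref{thm:no-map-intro} leaves out the case where $Z$ is a point. There we determine the entire category, and birationality holds in the literal sense of algebraic geometry.

\begin{Thm}[Theorems~\ref{thm:blow-up} and~\ref{thm:noetherian}]\label{thm:blow-up-intro}
Let $x$ be a closed point of a noetherian scheme $X$, with regular local ring of positive dimension. There is a tensor-triangulated equivalence
\[
\St{\Perf(X)}{k(x)}\cong\Perf(\mathrm{Bl}_xX),
\]
under which the blow-down is a map induced by $\pi$.

If $X$ is a smooth variety over an algebraically closed field, then the categories $\St{\Perf(X)}{B}$ with $\supp(B)\ne X$ and with noetherian spectrum are, up to equivalence, exactly the categories $\Perf(X')$ where $X'\to X$ is a finite composite of blow-ups of closed points.
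\end{Thm}

In particular, for every birational morphism $X'\to X$ of smooth projective surfaces, the derived category of $X'$ is an additive quotient of that of $X$.

We do not have a single criterion covering all tensor-triangulated categories. In general we prove a necessary condition (Proposition~\ref{prop:obstruction}), which turns out to be sufficient in each family of Theorem~\ref{thm:criteria-intro}.

\medbreak

Section~\ref{se:prelims} collects what we use from \cite{BSt21}, and Section~\ref{se:loc} proves Theorem~\ref{thm:loc-intro}. Induced maps are studied abstractly in Section~\ref{se:induced} and for schemes in Section~\ref{se:schemes}. Section~\ref{se:no-map} proves Theorem~\ref{thm:no-map-intro} and relies only on Section~\ref{se:prelims}. Blow-ups occupy Section~\ref{se:blow-up}.

\section{Preliminaries}\label{se:prelims}

\begin{Conv}
Throughout, $\cK$ is an essentially small rigid tensor-triangulated category (tt-category) and $B$ is an object of $\cK$. A tt-functor is an exact symmetric monoidal functor. We write $\ideal{T}$ for the thick $\otimes$-ideal generated by $T$ and, as in \cite{BSt21}, we write $\Verd$ for Verdier quotients. For a noetherian scheme $X$ we identify $\Spc(\Perf(X))$ with $X$, by \cite{Tho97,Bal05}. Tensor products and pullbacks in derived categories are derived. Varieties are irreducible.
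\end{Conv}

\begin{Rec}\label{rec:tt}
We use the following facts from \cite{Bal05}. The supports of objects form a basis of closed subsets of $\Spc(\cK)$, stable under finite intersections. Their complements $U(T)=\{\cP\mid T\in\cP\}$ are the quasi-compact opens. The closure of a prime consists of the primes it contains. By rigidity all thick $\otimes$-ideals are radical, so $Y\in\ideal T$ if and only if $\supp(Y)\subseteq\supp(T)$. In particular only zero has empty support. By quasi-compactness, two disjoint closed subsets are therefore contained in the supports of two objects whose tensor product is zero.

For $W=U(T)$ we put $\cK(W)=(\cK\Verd\ideal T)^\natural$. For a noetherian scheme, $\Perf(X)(W)=\Perf(W)$ by \cite{TT90}. A morphism is \emph{invertible at} $\cP$ if its cone lies in $\cP$. It is invertible, or zero, \emph{on} $W$ if its image in $\cK(W)$ is.
\end{Rec}

\begin{Not}
For $T\in\cK$ we complete the coevaluation to a triangle
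\[
F_T\xrightarrow{\ \xi_T\ }\unit\xrightarrow{\ \eta_T\ }T^\vee\otimes T\longrightarrow\Sigma F_T .
\]
The triangle identities give $\xi_T\otimes T=0$. For a morphism $\zeta\colon F\to\unit$, let $\Nil(\zeta)$ consist of the objects $Y$ with $\zeta\pot n\otimes Y=0$ for some $n$.
\end{Not}

\begin{Lem}\label{lem:xi}
Let $T$ be an object and $g\colon Y\to Y'$ a morphism of $\cK$.
\begin{enumerate}[\rm(a)]
\item We have $T\otimes g=0$ if and only if $\eta_T\otimes g=0$, if and only if $g$ factors through $\xi_T\otimes Y'$.
\item The morphism $g$ factors through an object of $T\otimes\cK$ if and only if $\xi_T\otimes g=0$, if and only if $g$ factors through $\eta_T\otimes Y$.
\item If $\cone(\zeta)\in\Nil(\zeta)$ then $\Nil(\zeta)=\ideal{\cone(\zeta)}$. In particular $\Nil(\xi_T)=\ideal T$.
\end{enumerate}
\end{Lem}

\begin{proof}
For (a), note that $\eta_T\otimes g=(\eta_T\otimes Y')\circ g$ is adjoint to $T\otimes g$. For (b), use $\xi_T\otimes g=g\circ(\xi_T\otimes Y)$ and $\xi_T\otimes T=0$. Part (c) is \cite[Lemma~8.8]{BSt21}, which comes from \cite[\S2]{Bal10}.
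\end{proof}

\begin{Rec}\label{rec:stable}
Here is what we need from \cite[\S\S4, 7, 8]{BSt21}.
\begin{enumerate}[(1)]
\item The category $\SKB$ is a rigid tt-category. The functor $\pi$ is symmetric monoidal, full, and the identity on objects. The objects it kills are the \emph{$B$-projective} ones, that is, the summands of objects of $B\otimes\cK$.
\item A distinguished triangle is \emph{$B$-split} if it splits after tensoring with $B$. Every $Y$ fits in a $B$-split triangle $Y\to I\to\Sigma_BY\to\Sigma Y$ with $I$ a $B$-projective object. We call this a \emph{preenvelope triangle}; it defines the suspension $\Sigma_B$ of $\SKB$. The distinguished triangle on $\pi(g)$, for $g\colon Y\to Y'$, is obtained by homotopy pushout of this triangle along $g$.
\item Equivalently, the distinguished triangles of $\SKB$ are those isomorphic to the \emph{image-triangle} $Y\to Y'\to Y''\to\Sigma_BY$ of a $B$-split triangle. Up to a universal sign, the third map comes from a morphism to the preenvelope triangle which is the identity on $Y$. It is unique in $\SKB$, and image-triangles are functorial.
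\item The cone of $\pi(g)$ is $\pi(\cone(\xi_B\otimes g))$.
\item A tt-functor $q\colon\cK\to\cK'$ induces a tt-functor $\SKB\to\St{\cK'}{q(B)}$. We often write $B$ for $q(B)$.
\end{enumerate}
By Lemma~\ref{lem:xi}(b), the endomorphisms of $\unit$ killed by $\pi$ are those which factor through $\eta_B$. These are the traces $\tr(b)$ of the endomorphisms $b$ of $B$. They form an ideal of $\End(\unit)$.
\end{Rec}

\begin{Not}\label{not:birational}
Put $C=\cone(\xi_B\pot2)$ and
\[
Z=\supp(B),\quad U=\Spc(\cK)\smallsetminus Z,\qquad E=\supp(\pi C),\quad V=\Spc(\SKB)\smallsetminus E.
\]
Note that $\supp(C)\subseteq Z$. The birational homeomorphism of \cite[Theorem~8.7]{BSt21} matches $\cQ\in U$ with $\pi(\cQ)\in V$. Thus it matches $\supp(Y)\cap U$ with $\supp(\pi Y)\cap V$ for every object $Y$.
\end{Not}

\section{Localization}\label{se:loc}

We show that passing to the relative stable category commutes with restriction to quasi-compact opens.

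\begin{Thm}\label{thm:loc}
Let $W=U(T)\subseteq\Spc(\cK)$. Put
\[
D_T=\cone(\pi\xi_T)\cong\pi\big(\cone(\xi_B\otimes\xi_T)\big)\qquad\text{and}\qquad\wW=U(D_T).
\]
The kernel of the tt-functor $\SKB\to\St{\cK(W)}{B}$ is $\Nil(\pi\xi_T)=\ideal{D_T}$, so that $\wW$ depends only on $W$. This functor induces a tt-equivalence $\SKB(\wW)\cong(\St{\cK(W)}{B})^\natural$.
\end{Thm}

\begin{proof}
Let $q\colon\cK\to\cK'=\cK\Verd\ideal T$ be the localization. It inverts $\xi_T$, and $\ideal T=\Nil(\xi_T)$. This has two consequences. First, $q(g)=0$ if and only if $\xi_T\pot n\otimes g=0$ for some $n$, since a morphism killed by $q$ factors through $\ideal T$. Second, every morphism $Y\to Y'$ of $\cK'$ has the form
\begin{equation}\label{eq:fraction}
q(g)\circ q(\xi_T\pot n\otimes Y)^{-1}.
\end{equation}
Indeed, suppose that $s\colon Y''\to Y$ has cone in $\ideal T$. The composite of $\xi_T\pot n\otimes Y$ with $Y\to\cone(s)$ vanishes for large $n$, and then $\xi_T\pot n\otimes Y$ factors through $s$.

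Let $\underline q\colon\SKB\to\St{\cK'}{B}$ be the induced functor. Applying Lemma~\ref{lem:xi}(b) in $\cK'$ and in $\cK$, we get
\begin{align*}
\underline q(\pi Y)=0&\iff q(\xi_B\otimes Y)=0\\
&\iff \xi_B\otimes\xi_T\pot n\otimes Y=0\text{ for some }n\iff\pi Y\in\Nil(\pi\xi_T).
\end{align*}
As $\underline q$ is exact and inverts $\pi\xi_T$, its kernel contains $D_T$. Lemma~\ref{lem:xi}(c), applied in $\SKB$, shows that the kernel is $\ideal{D_T}$.

We obtain a tt-functor $\bar q\colon\SKB\Verd\ideal{D_T}\to\St{\cK'}{B}$. It is bijective on objects, it is full by \eqref{eq:fraction}, and it kills no non-zero object. Such an exact functor is faithful. To see this, let $\bar q(g)=0$ and let $v$ be the map from the target of $g$ to its cone. Then $\bar q(v)$ has a retraction $\bar q(w)$. So $wv$ has zero cone, $v$ is a split monomorphism, and $g=0$.

Finally, $\St{\cK'}{B}\to\St{\cK(W)}{B}$ is fully faithful by Lemma~\ref{lem:xi}(b), and every object of the target is a summand of an object of the source. It remains to pass to idempotent completions.
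\end{proof}

For $T=B$ we have $D_T=\pi C$, and $B$ vanishes in $\cK(U)$. So the case $W=U$ is the Birationality Theorem.

\begin{Cor}\label{cor:tilde}
Let $W=U(T)$ and let $\cP\in\Spc(\SKB)$.
\begin{enumerate}[\rm(a)]
\item We have $\cP\in\wW$ if and only if $\pi(g)$ is invertible at $\cP$ for every morphism $g$ which is invertible on $W$.
\item The birational homeomorphism matches $\wW\cap V$ with $W\cap U$.
\item Let $r\colon M\to M$ be a morphism of $\cK$ with $r\otimes T=0$. If $\pi M\notin\cP$ and $\pi(r)$ is invertible at $\cP$, then $\cP\in\wW$.
\end{enumerate}
\end{Cor}

\begin{proof}
(a) If $g$ is invertible on $W$, then $\cone(\pi g)\in\ideal{D_T}$ by the theorem. For the converse take $g=\xi_T$.

(b) The objects $\cone(\xi_B\otimes\xi_T)$ and $T$ have the same support in $U$.

(c) By Lemma~\ref{lem:xi}(a), $r$ factors through $\xi_T\otimes M$. Hence the latter is a split epimorphism in $\SKB\Verd\cP$, and so is $\xi_T\pot n\otimes M\otimes D_T$ for every $n$. This morphism is zero for large $n$. Thus $\pi M\otimes D_T\in\cP$, and therefore $D_T\in\cP$.
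\end{proof}

\section{Induced maps on spectra}\label{se:induced}

\begin{Def}\label{def:induced}
A continuous map $f\colon\Spc(\SKB)\to\Spc(\cK)$ is \emph{induced by} $\pi$ if it extends the birational homeomorphism and if $\pi(g)$ is invertible at $\cP$ whenever $g$ is invertible at $f(\cP)$. By Corollary~\ref{cor:tilde}(a), the last condition says that $f^{-1}(W)\subseteq\wW$ for every quasi-compact open $W$. We make no claim of uniqueness for $f$.
\end{Def}

\begin{Def}
A property of an object or morphism of $\cK$ holds \emph{locally} if it holds in each $\cK(W_i)$, for some finite cover of $\Spc(\cK)$ by quasi-compact opens $W_i$. We say that \emph{$B$-projectivity is local} if every locally $B$-projective object is $B$-projective.
\end{Def}

\begin{Prop}\label{prop:obstruction}
\leavevmode
\begin{enumerate}[\rm(a)]
\item If $\pi$ induces a map on spectra, then $B$-projectivity is local.
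\item If $B$-projectivity is local and $h\colon\unit\to Y$ is locally zero, then there is an endomorphism $b$ of $B$ with $(1-\tr(b))\cdot(B\otimes h)=0$.
\end{enumerate}
\end{Prop}

\begin{proof}
(a) If the $W_i$ cover $\Spc(\cK)$, then the opens $\wW_i\supseteq f^{-1}(W_i)$ cover $\Spc(\SKB)$. If $Y$ is $B$-projective on each $W_i$, then $\supp(\pi Y)$ meets no $\wW_i$, by Theorem~\ref{thm:loc}. So $\pi Y=0$.

(b) Let $g\colon N\to\unit$ be the fibre of $\eta_B\otimes h\colon\unit\to B^\vee\otimes B\otimes Y$. Locally, $g$ is a split epimorphism with $B$-projective kernel. So $g$ becomes invertible in $\St{\cK(W_i)}{B}$ for the members $W_i$ of some cover. The cone of $\pi(g)$ is thus locally $B$-projective, hence zero. Since $\pi(g)$ is invertible, there are $s\colon\unit\to N$ and $b\in\End(B)$ with $gs=1-\tr(b)$. It follows that $(1-\tr(b))\cdot(\eta_B\otimes h)=0$, and we conclude by Lemma~\ref{lem:xi}(a).
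\end{proof}

To construct induced maps, it is enough to work on the closed subset $E$.

\begin{Lem}\label{lem:glue}
Let $f_E\colon E\to\Spc(\cK)$ be a continuous map with $f_E^{-1}(W)\subseteq\wW$ for every quasi-compact open $W$. Then the map $f$ given by $f_E$ on $E$ and by the birational homeomorphism on $V$ is induced by $\pi$.
\end{Lem}

\begin{proof}
We have $f^{-1}(W)\subseteq\wW$ by Corollary~\ref{cor:tilde}(b), so only continuity is at issue. Let $Y\in\cK$ and $W=U(Y)$. Since $Y$ vanishes on $W$, the set $\supp(\pi Y)$ misses $\wW$. Hence $\supp(\pi Y)\cap E\subseteq f_E^{-1}(\supp Y)$. By Notation~\ref{not:birational} this gives
\[
f^{-1}(\supp Y)=\supp(\pi Y)\cup f_E^{-1}(\supp Y),
\]
which is closed.
\end{proof}

The next lemma is a case of the higher comparison maps of Sanders \cite{San13}. We include the short argument.

\begin{Lem}\label{lem:Sanders}
Let $R$ be a commutative ring and let $r\mapsto r_C$ be a ring homomorphism $R\to\End(C)$ with $r_C\otimes C=C\otimes r_C$ for all $r$. Then
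\[
\rho(\cP)=\{r\in R\mid\pi(r_C)\text{ is not invertible at }\cP\}
\]
defines a continuous map $\rho\colon E\to\Spec(R)$.
\end{Lem}

\begin{proof}
We work in $\SKB\Verd\cP$, where $C\neq0$ and tensor products of non-zero objects are non-zero. The complement of $\rho(\cP)$ is a saturated multiplicative set which avoids $0$. So $\rho(\cP)$ is a prime ideal once it is closed under addition.

Consider the triangle $C\otimes C\to C\otimes C\to C\otimes\cone(r_C)\to\Sigma(C\otimes C)$ on $C\otimes r_C$. By hypothesis, the endomorphism $r_C\otimes\cone(r_C)$ of its third term composes to zero with both adjacent maps. Hence its square is zero. Now let $r,r'\in\rho(\cP)$ and $M=\cone(r_C)\otimes\cone(r'_C)$. Then $(r+r')_C\otimes M$ is a nilpotent endomorphism of $C\otimes M\ne0$, so $r+r'\in\rho(\cP)$.

The preimage of the zero locus of $r$ is $E\cap\supp(\cone(\pi r_C))$, which is closed.
\end{proof}

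\threestars

Recall that $\cK$ is \emph{Krull--Schmidt} if every object is a finite sum of objects with local endomorphism rings. Such a category is idempotent-complete.

\begin{Thm}\label{thm:KS}
Suppose that $\cK$ is Krull--Schmidt, that $\unit$ is indecomposable and that $\SKB\ne0$. The following are equivalent:
\begin{enumerate}[\rm(i)]
\item The functor $\pi$ induces a map on spectra.
\item $B$-projectivity is local.
\item $Z$ is a finite disjoint union of closed subsets, each with exactly one closed point.
\end{enumerate}
\end{Thm}

\begin{proof}
Proposition~\ref{prop:obstruction}(a) gives (i)$\Rightarrow$(ii).

Assume (ii). Since $\SKB\ne0$, the traces $\tr(b)$ lie in the maximal ideal of the local ring $\End(\unit)$. By Proposition~\ref{prop:obstruction}(b), $B\otimes h=0$ for every locally zero $h\colon\unit\to Y$. Let $B'$ be an indecomposable summand of $B$, and suppose that $\supp(B')$ contains distinct closed points $x_1$ and $x_2$. Choose $T_1,T_2$ with $x_i\in\supp(T_i)$ and $T_1\otimes T_2=0$. The cofibre $h$ of
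\[
(\xi_{T_1}\ \ \xi_{T_2})\colon F_{T_1}\oplus F_{T_2}\to\unit
\]
vanishes on the two opens $U(T_i)$, which cover the spectrum. So $B'\otimes h=0$, and $\id_{B'}=\phi_1+\phi_2$ where $\phi_i$ factors through $\xi_{T_i}\otimes B'$. One of the $\phi_i$ is invertible, since $\End(B')$ is local. But $T_i\otimes\phi_i=0$, whereas $T_i\otimes B'\ne0$. This contradiction shows that $\supp(B')$ has exactly one closed point. Two such supports with different closed points are disjoint. Grouping the summands of $B$ by closed point gives (iii).

Assume (iii), say $Z=\bigsqcup_jZ_j$ with closed points $x_j\in Z_j$. In a rigid idempotent-complete tt-category, a partition of the support of an object into disjoint closed subsets comes from a direct sum decomposition \cite[Theorem~2.11]{Bal07}. So $C=\bigoplus_jC_j$ with $\supp(C_j)\subseteq Z_j$. As $C_i\otimes C_j=0$ for $i\neq j$, the space $E$ is the disjoint union of the closed subsets $E_j=\supp(\pi C_j)$. Let $f_E$ send $E_j$ to $x_j$. If $x_j\in W=U(T)$, then $\supp(T)\cap Z_j$ has no closed point, so $T\otimes C_j=0$. Corollary~\ref{cor:tilde}(c) with $r=\id_{C_j}$ gives $E_j\subseteq\wW$. Now Lemma~\ref{lem:glue} gives (i).
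\end{proof}

\begin{Exa}\label{exa:stmod}
Let $G$ be a finite group and $k$ a field whose characteristic divides $|G|$. The category $\stmod(kG)$ is Krull--Schmidt with $\End(\unit)=k$, and its spectrum is the projective scheme $\mathrm{Proj}\,H^\bullet(G,k)$ by \cite{BCR97,Bal05}. Condition (iii) then says that $Z$ is finite. When $\SKB=0$, the empty map is induced by $\pi$. This proves Theorem~\ref{thm:criteria-intro}(b).
\end{Exa}

\begin{Thm}\label{thm:SHG}
Let $G$ be a finite group and let $\cK=\SH(G)^c$ be the category of compact genuine $G$-spectra. Then $\pi$ induces a map on spectra for every $B$.
\end{Thm}

\begin{proof}
Let $R=\End(\unit)$ be the Burnside ring. For $\gp\in\Spec(R)$, let $\sigma(\gp)$ be the thick $\otimes$-ideal generated by the cones of the elements of $R\smallsetminus\gp$. By \cite[\S3]{Bal10},
\[
\sigma(\gp)=\{T\in\cK\mid r\otimes T=0\text{ for some }r\notin\gp\}.
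\]
It is the intersection of those primes of $\cK$ whose image under the comparison map $\Spc(\cK)\to\Spec(R)$ is contained in $\gp$.

We claim that $\sigma(\gp)$ is prime. We use the description of the spectrum and of the comparison map by Balmer and Sanders \cite[\S\S3, 4, 6]{BSa17}. The primes of $\cK$ are the $\cP(K,p,n)$, indexed by a subgroup, a prime number and a chromatic level. If $\gp$ is minimal, a single prime of $\cK$ lies over it. Otherwise $\gp$ is the maximal ideal attached to a prime number $p$ and a subgroup $H$ with $O^p(H)=H$. The primes mapping into $\gp$ are then the $\cP(K,p,n)$ with $O^p(K)$ conjugate to $H$, and $\cP(H,p,\infty)$ is the smallest of them. This proves the claim.

The map $\sigma\colon\Spec(R)\to\Spc(\cK)$ is continuous, since $\sigma^{-1}(\supp T)$ is the zero locus of the annihilator of $T$. Apply Lemma~\ref{lem:Sanders} with $r_C=r\otimes C$ and put $f_E=\sigma\circ\rho$. If $f_E(\cP)\in W=U(T)$, then some $r\notin\rho(\cP)$ satisfies $r_C\otimes T=0$. So $\cP\in\wW$ by Corollary~\ref{cor:tilde}(c), and Lemma~\ref{lem:glue} applies.
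\end{proof}

\section{Schemes and affineness}\label{se:schemes}

In this section $X$ is a noetherian scheme and $\cK=\Perf(X)$. For a global function $s$, we write $X_s$ for the open on which $s$ is invertible. Closed subsets carry the reduced structure. Recall that a noetherian scheme is affine if and only if its reduced irreducible components are.

\begin{Thm}\label{thm:schemes}
The following are equivalent:
\begin{enumerate}[\rm(i)]
\item The functor $\pi$ induces a map on spectra.
\item $B$-projectivity is local.
\item The scheme $Z\cap X_{1-\tr(b)}$ is affine for some $b\in\End(B)$.
\end{enumerate}
\end{Thm}

Traces vanish on $U$. So if $Z$ is nowhere dense they are nilpotent, and (iii) says that $Z$ is affine. We already know that (i) implies (ii).

\begin{proof}[Proof of \textup{(iii)$\Rightarrow$(i)}]
Let $s=1-\tr(b)$ and $W=X_s=U(\cone(s))$, which contains $U$. We have $\pi(s)=1$ and $s^2\otimes\cone(s)=0$. Hence $\wW=\Spc(\SKB)$ by Corollary~\ref{cor:tilde}(c). By Theorem~\ref{thm:loc}, an induced map for $W$ is also one for $X$. We may therefore assume that $Z$ is affine.

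Let $\cI$ be the ideal of $Z$, let $\widehat\cO=\varprojlim\cO_X/\cI^n$ and let $R=H^0(X,\widehat\cO)$. The sheaf $\widehat\cO$ is flat over $\cO_X$, and $\cF\to\cF\otimes\widehat\cO$ is invertible for every coherent $\cF$ supported on $Z$. So $M\cong M\otimes\widehat\cO$ in the derived category of $\cO_X$-modules, for every $M\in\cK$ supported on $Z$. Each $r\in R$ thus gives an endomorphism $r_M$, natural in $M$, with $r_M\otimes T=r_{M\otimes T}$ for all $T\in\cK$. If $r$ vanishes at every point of $\supp(M)$, then $r_M$ is nilpotent on the finitely many cohomology sheaves of $M$. By truncation, $r_M$ is then nilpotent.

Since $Z$ is affine, $H^1(X,\cI^n/\cI^{n+1})=0$ for all $n$, and $R\to H^0(Z,\cO_Z)$ is surjective. The elements of its kernel act nilpotently on $C$. So Lemma~\ref{lem:Sanders} yields a continuous map $\rho\colon E\to Z$.

Suppose that $\rho(\cP)\notin\supp(T)$. Choose $r\in R$ which vanishes on $Z\cap\supp(T)$ but not at $\rho(\cP)$. After replacing $r$ by a power we have $r_C\otimes T=0$, while $\pi(r_C)$ is invertible at $\cP$. Corollary~\ref{cor:tilde}(c) and Lemma~\ref{lem:glue} conclude the proof.
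\end{proof}

For the last implication, consider the multiplicative set
\[
S=\{1-\tr(b)\mid b\in\End(B)\}\subseteq H^0(X,\cO_X).
\]
We use the following consequence of the localization theorem \cite{TT90,Nee92}. If a morphism from a perfect complex to an object of $\mathrm{D}_{\mathrm{qc}}(X)$ vanishes on an open subset, then it factors through a perfect complex supported on the complement.

\begin{Lem}\label{lem:H1}
Suppose that $B$-projectivity is local. Let $G\in\mathrm{D}_{\mathrm{qc}}(X)$ have cohomology sheaves in degrees $\le0$, and suppose that $S$ acts invertibly on $G$. Then the map $H^1(X,G)\to H^1(X,B^\vee\otimes B\otimes G)$ induced by $\eta_B$ is zero.
\end{Lem}

\begin{proof}
Cover $X$ by finitely many affine opens $U(T_i)$. A morphism $h\colon\unit\to\Sigma G$ vanishes on each of them. It therefore factors through an object of $\ideal{T_i}=\Nil(\xi_{T_i})$, and so $h\circ\xi_{T_i}\pot n=0$ for large $n$. Thus $h$ factors through the cofibre $h_0$ of $\bigoplus_iF_{T_i}\pot n\to\unit$, which is a locally zero morphism of $\cK$. By Proposition~\ref{prop:obstruction}(b) and Lemma~\ref{lem:xi}(a), some $s\in S$ kills $\eta_B\otimes h_0$. Then $s$ kills $\eta_B\otimes h$, which must be zero.
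\end{proof}

\begin{proof}[Proof of \textup{(ii)$\Rightarrow$(iii)}]
Let $Z_S$ be the limit of the schemes $Z\cap X_s$ for $s\in S$. It is noetherian, and affine over $X$. If $Z_S$ is affine, then so is some $Z\cap X_s$, by \cite[Appendix~C]{TT90}. Suppose that $Z_S$ is not affine, and choose a minimal non-affine closed subset $Z'\subseteq Z_S$. It is an integral scheme. We shall show that $H^1(Z',\cF)=0$ for every coherent sheaf $\cF$, contradicting Serre's criterion.

We work on $Z'$. At the generic point, $B$ is a non-zero complex over a field, so $\xi_B$ vanishes there. Hence $\xi_B$ factors through a perfect complex $M$ supported on a proper closed subset $Z''\subset Z'$. By minimality $Z''$ is affine. Let $\iota\colon\mathcal J\to\cO_{Z'}$ be its ideal. We have $\iota\otimes\mathcal G=0$ for every $\cO_{Z''}$-module $\mathcal G$, because $\mathcal G\to\cO_{Z''}\otimes\mathcal G$ splits. As $M$ is a finite iterated extension of shifts of such modules, $\iota\pot n\otimes M=0$ for some $n$. Consequently $\xi_B\otimes\iota\pot n=0$. Writing $J$ for the derived tensor power $\mathcal J\pot n$, we see that $\iota\pot n\colon J\to\cO_{Z'}$ factors through $\eta_B\otimes J$.

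Apply Lemma~\ref{lem:H1} to the direct image of $J\otimes\cF$ under the affine morphism $Z'\to X$. By the projection formula, it follows that
\[
H^1(Z',J\otimes\cF)\longrightarrow H^1(Z',\cF)
\]
is zero. On the other hand, the cone of $J\otimes\cF\to\cF$ has coherent cohomology sheaves, in degrees $\le0$ and supported on the affine scheme $Z''$. So its $H^1$ vanishes, and the displayed map is surjective. Thus $H^1(Z',\cF)=0$.
\end{proof}

\section{Failure of continuous extension}\label{se:no-map}

We now drop all compatibility with localization.

\begin{Hyp}\label{hyp:smooth}
The field $k$ is algebraically closed, $X$ is a smooth quasi-projective variety over $k$, and $Z\subsetneq X$ is a smooth projective subvariety with $\dim Z\ge1$. We take $\cK=\Perf(X)$ and $B=\cO_Z$. Note that $\dim X\ge2$.
\end{Hyp}

\begin{Thm}\label{thm:no-map}
Under Hypothesis~\ref{hyp:smooth}, the birational homeomorphism has no continuous extension $f\colon\Spc(\SKB)\to X$.
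\end{Thm}

We first use arcs to find primes which every extension must send to a prescribed point of $Z$. We then show that the primes attached to two points of a suitable curve cannot be separated by closed sets.

\begin{Cons}\label{cons:arc}
Let $O=k[[z]]$. An \emph{arc} at a closed point $x\in Z$ is a $k$-morphism $\gamma\colon\Spec(O)\to X$ which sends the closed point to $x$ and the generic point to some $u\in U$. Its \emph{order} is the integer $e\geq1$ with $\cI_ZO=(z^e)$. We call $\gamma$ \emph{immersed} if its tangent vector is non-zero. Put
\[
\cP_\gamma=\{\pi Y\mid z^e\cdot H^*(\gamma^*Y)=0\}.
\]

This is a prime of $\SKB$. Indeed, every perfect complex over $O$ is a sum of shifts of $O$ and of modules $O/z^j$, and the Koszul complex $\gamma^*B$ is a non-zero sum of shifts of $O/z^e$. So the $\gamma^*B$-projective complexes are those whose cohomology is killed by $z^e$. The remaining complexes have a summand $O$, or $O/z^j$ with $j>e$, up to shift. They include the unit and are closed under tensor products. Thus zero is a prime of $\St{\Perf(O)}{\gamma^*B}$, and $\cP_\gamma$ is its preimage under the tt-functor induced by $\gamma^*$.

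We record two properties.
\begin{enumerate}[(1)]
\item If $\pi Y\in\cP_\gamma$ then $u\notin\supp(Y)$. Hence $\cP_\gamma$ lies in the closure of the point of $V$ which corresponds to $u$.
\item Arcs which agree with $\gamma$ modulo $z^{e+1}$ have the same order and define the same prime. For, by the decomposition above, $z^e$ kills $H^*(\gamma^*Y)$ if and only if it kills $H^*(\gamma^*Y\otimes O/z^{e+1})$.
\end{enumerate}
\end{Cons}

\begin{Lem}\label{lem:forced}
If $f$ is a continuous extension of the birational homeomorphism and $\gamma$ is an immersed arc at $x$, then $f(\cP_\gamma)=x$.
\end{Lem}

\begin{proof}
Let $e$ be the order of $\gamma$. Modulo $z^{e+1}$, the arc is a closed immersion onto a subscheme $\Delta$ with one-dimensional tangent space. As $\dim X\geq2$, we have $\cI_\Delta\not\subseteq\gm_x^2$. Let $y\ne x$ be a closed point of $X$. A general section of a globally generated twist of $\cI_\Delta$ defines a hypersurface $D$ which contains $\Delta$, is smooth at $x$ and misses $y$. By smoothness there is an arc $\gamma'$ in $D$ which agrees with $\gamma$ modulo $z^{e+1}$. By (1) and (2), $\cP_\gamma=\cP_{\gamma'}$ is a specialization of a point which $f$ sends into $D$. So $f(\cP_\gamma)\in D$.

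Hence the closure of $f(\cP_\gamma)$ contains no closed point other than $x$, which forces $f(\cP_\gamma)=x$.
\end{proof}

\threestars

\begin{Cons}\label{cons:curve}
Choose a very ample line bundle $L$ on $Z$ and an integer $l\geq1$ such that $(\cI_Z/\cI_Z^2)\otimes L^{l-1}$ is globally generated. By Bertini's theorem there is a smooth connected curve $\Gamma\subseteq Z$ which is a complete intersection of $m=\dim Z-1$ members of $|L^l|$. (If $m=0$ then $\Gamma=Z$.) Let $N$ be the conormal bundle of $\Gamma$ in $X$ and let $N_0=(\cI_Z/\cI_Z^2)|_\Gamma$. Then $N_0\neq0$, and there is an exact sequence
\begin{equation}\label{eq:conormal}
0\to N_0\to N\to(L^{-l}|_\Gamma)^{\oplus m}\to0.
\end{equation}

For $Y\in\cK$, let $H(Y)$ be the graded vector bundle on $\Gamma$ obtained by dividing $\bigoplus_i\cH^i(Y|_\Gamma)$ by its torsion. Tensoring $Y$ with $0\to N\to\cO_X/\cI_\Gamma^2\to\cO_\Gamma\to0$ gives a connecting homomorphism of degree one
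\[
\delta_Y\colon H(Y)\to H(Y)\otimes N,
\]
which is natural in $Y$. For a closed point $x\in\Gamma$ and a linear form $\nu$ on the fibre $N(x)$, we obtain an endomorphism $\delta_{Y,\nu}$ of the fibre $H(Y)(x)$.

To compute it, choose formal coordinates $a,t_1,\dots,t_n$ at $x$ in which $\Gamma$ is defined by all the $t_i$ and $Z$ by $t_1,\dots,t_c$. Over $\widehat\cO_{X,x}$, represent $Y$ by a finite complex of free modules, and expand the matrix of its differential as
\begin{equation}\label{eq:expansion}
d=d_0+\textstyle\sum_it_id_i+(\text{terms of degree $\ge2$ in the }t_i),
\end{equation}
where $d_0$ and the $d_i$ have entries in $k[[a]]$. Then $\delta_Y$ is induced by $\sum_id_i\otimes t_i$ on the cohomology of $d_0$. This description shows the following.
\begin{enumerate}[(1)]
\item The square $H(Y)\to H(Y)\otimes\Sym^2N$ of $\delta_Y$ is zero, by the quadratic part of $d^2=0$. So $\delta_{Y,\nu}$ is a differential.
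\item The K\"unneth map $H(Y)\otimes H(Y')\to H(Y\otimes Y')$ is an isomorphism, and $\delta$ satisfies the graded Leibniz rule.
\item We have $H(B)=\Lambda^\bullet N_0$, and $\delta_B$ is the Koszul differential of $N_0\to N$.
\end{enumerate}
\end{Cons}

\begin{Lem}\label{lem:perturb}
Let $x\in\Gamma$ be a closed point. If $\delta_{Y,\nu}$ is exact for some linear form $\nu$ on $N(x)$, then $\pi Y\in\cP_\gamma$ for some immersed arc $\gamma$ at $x$.
\end{Lem}

\begin{proof}
Put $\nu_i=\nu(t_i)$. Exactness is an open condition on $\nu$, so we may assume $\nu_1\ne0$. For $e\ge1$, the formulas $a=z$ and $t_i=\nu_iz^e$ define an immersed arc $\gamma$ of order $e$. By \eqref{eq:expansion}, $\gamma^*Y$ is a graded free $O$-module $P$ with differential $d=d_0+z^ed'$, where $d'\equiv\sum_i\nu_id_i$ modulo $z$.

Decompose the complex $(P,d_0)$ as $P'\oplus P''$, where $P'$ has zero differential and $P''$ has torsion cohomology. Then $P'/z=H(Y)(x)$, and
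\[
d'\equiv\begin{pmatrix}\delta_{Y,\nu}&\alpha\\ \beta&*\end{pmatrix}\pmod z .
\]
None of this depends on $e$. Take $e$ so large that $z^{e-1}=d_0h''+h''d_0$ on $P''$ for some $h''$. Let $h'$ be a lift to $P'$ of a contracting homotopy of square zero for $\delta_{Y,\nu}$, and put $h=h'\oplus zh''$. Then $dh+hd=z^ew$, where
\[
w=\begin{pmatrix}0&0\\0&1\end{pmatrix}+d'h+hd'\equiv\begin{pmatrix}1&h'\alpha\\ \beta h'&1\end{pmatrix}\pmod z .
\]
The last matrix is invertible, since $\beta h'h'\alpha\equiv0$. So $w$ is an automorphism of the complex $(P,d)$, and $z^ew$ is null-homotopic. Hence $z^e$ kills $H^*(\gamma^*Y)$.
\end{proof}

The projectivity of $\Gamma$ enters in the next lemma.

\begin{Lem}\label{lem:HN}
Let $x_1,x_2\in\Gamma$ be closed points and let $Y_1,Y_2\in\cK$. Suppose, for $i=1,2$, that $\delta_{Y_i,\nu}$ is exact for no linear form $\nu$ on $N(x_i)$. Then $Y_1\otimes Y_2$ is not $B$-projective.
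\end{Lem}

\begin{proof}
Suppose that $Y_1\otimes Y_2$ is a summand of $B\otimes Y_3$. We pass to the associated graded $\gr$ of the Harder--Narasimhan filtration, indexed by slope.

In characteristic zero, tensor products of semistable bundles on $\Gamma$ are semistable. In positive characteristic the same holds for strongly semistable bundles \cite{RR84}. Moreover, after pullback along a sufficiently high iterate of Frobenius, all Harder--Narasimhan quotients of a given bundle are strongly semistable \cite[Theorem~2.7]{Lan04}. In that case we pull back all our bundles and morphisms, so that this holds for $N$, $N_0$ and the three $H(Y_j)$. The hypotheses on fibres are unaffected.

On these bundles, $\gr$ now commutes with tensor products and with exterior and symmetric powers. Every morphism $\phi$ of bundles preserves the filtrations. Furthermore $\gr\phi$ has constant rank, being a sum of morphisms between semistable bundles of equal slope. For a closed point $y$ and a linear form $\nu$ on $(\gr N)(y)$, let $\bar\delta_{Y,\nu}$ be the differential on $(\gr H(Y))(y)$ given by $\gr\delta_Y$.

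We claim that $\bar\delta_{Y_i,\nu}$ is not exact, for $i=1,2$ and all $y$ and $\nu$. This is clear if $H=H(Y_i)$ has odd rank, so let the rank be $2r$. A differential on a space of dimension $2r$ is exact if and only if its $r$-th exterior power is non-zero. The $r\times r$ minors of $\delta_{Y_i}$ form a morphism
\[
\mu\colon\Lambda^rH\to\Lambda^rH\otimes\Sym^rN .
\]
By hypothesis, and because $k$ is infinite, $\mu$ vanishes at $x_i$. So $\gr\mu$ vanishes at $x_i$, and hence everywhere. But $\gr\mu$ is formed by the $r\times r$ minors of $\gr\delta_{Y_i}$. This proves the claim. By the K\"unneth formula, $\bar\delta_{Y_1\otimes Y_2,\nu}$ is never exact.

On the other hand, $N_0$ is a quotient of a sum of copies of $L^{1-l}|_\Gamma$. So all its slopes exceed that of the quotient in \eqref{eq:conormal}, and $N_0$ is a step of the filtration of $N$. Thus $\gr N_0$ is a non-zero summand of $\gr N$. Choose $y$, and a form $\nu$ which is non-zero on $(\gr N_0)(y)$. The Koszul differential $\bar\delta_{B,\nu}$ is then exact. So is $\bar\delta_{B\otimes Y_3,\nu}$, and so is its summand $\bar\delta_{Y_1\otimes Y_2,\nu}$. This is a contradiction.
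\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:no-map}]
Suppose that $f$ exists, and choose distinct closed points $x_1,x_2\in\Gamma$. The fibres $f^{-1}(x_i)$ are closed and disjoint. By Recollection~\ref{rec:tt}, there are objects $Y_1,Y_2$ with
\[
f^{-1}(x_i)\subseteq\supp(\pi Y_i)\qquad\text{and}\qquad\pi(Y_1\otimes Y_2)=0 .
\]
By Lemma~\ref{lem:forced}, $\pi Y_i\notin\cP_\gamma$ for every immersed arc $\gamma$ at $x_i$. By Lemma~\ref{lem:perturb}, the hypothesis of Lemma~\ref{lem:HN} is satisfied. That lemma contradicts $\pi(Y_1\otimes Y_2)=0$.
\end{proof}

\section{Blow-ups}\label{se:blow-up}

\begin{Hyp}\label{hyp:point}
The scheme $X$ is noetherian, and $x$ is a closed point whose local ring is regular of dimension $n\ge1$. We take $\cK=\Perf(X)$ and $B=k(x)$. Let $p\colon X'\to X$ be the blow-up of $x$, let $\PP\cong\PP^{n-1}_{k(x)}$ be the exceptional divisor and let $\cI$ be its ideal. Thus $\cI^j/\cI^{j+1}=\cO_\PP(j)$ for all $j\in\mathbb Z$.
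\end{Hyp}

\begin{Rec}\label{rec:Orlov}
The functor $p^*\colon\Perf(X)\to\Perf(X')$ is fully faithful. Its image and the sheaves $\cO_\PP(j)$ generate $\Perf(X')$ as a triangulated category. This is the blow-up formula of Orlov \cite{Orl92}; see \cite[\S6]{BeS20} for the present generality.
\end{Rec}

Our equivalence is given by the d\'ecalage functor of Berthelot and Ogus \cite{BO78}, in the form studied by Bhatt, Morrow and Scholze \cite[\S6]{BMS18}. The idea of applying d\'ecalage to a perfect complex after a blow-up appears in the sections on blowing up complexes of \cite{Stacks}. On the exceptional divisor, the construction below gives the linear complexes of Bernstein, Gelfand and Gelfand \cite{BGG78}.

\begin{Cons}\label{cons:Phi}
Represent the objects of $\cK$ by bounded above complexes $P$ of flat $\cO_X$-modules, and put $Q=p^*P$. Define a subcomplex $\Phi(P)$ of $\bigcup_j\cI^{-j}Q$ by
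\[
\Phi(P)^i=\{c\in\cI^iQ^i\mid dc\in\cI^{i+1}Q^{i+1}\}.
\]
The sheaf $\cH^i(\Phi P)$ is $\cI^i\otimes\cH^i(Q)$ modulo the sections killed by $\cI$. So $\Phi$ preserves quasi-isomorphisms and defines an additive functor on $\cK$. Multiplication makes it lax symmetric monoidal. See \cite[\S6]{BMS18} for these facts. The construction commutes with restriction to open subsets of $X$, and away from $x$ it is just $p^*$.

Near $x$ we may take $P$ to be \emph{minimal}, that is, a finite complex of finite free modules with $dP\subseteq\gm_xP$. Then
\begin{equation}\label{eq:minimal}
\Phi(P)^i=\cI^iQ^i .
\end{equation}
This shows that $\Phi$ takes values in $\Perf(X')$ and is strong monoidal. It also shows that $\Phi(B)$ is, near $\PP$, the Koszul complex of a surjection $(\cI^{-1})^{\oplus n}\to\cO_{X'}$. So $\Phi(B)=0$, and we obtain a symmetric monoidal functor
\[
\underline\Phi\colon\SKB\to\Perf(X').
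\]
\end{Cons}

\begin{Thm}\label{thm:blow-up}
Under Hypothesis~\ref{hyp:point}, the functor $\underline\Phi$ is a tt-equivalence. Under the resulting homeomorphism $\Spc(\SKB)\cong X'$, the map $p$ is induced by $\pi$.
\end{Thm}

\begin{proof}
\emph{Exactness.} Let $0\to P'\to P\to P''\to0$ be a termwise split sequence whose triangle is $B$-split. We claim that $\Phi$ takes it to a short exact sequence of complexes. Indeed, $\Phi(P)^i$ is naturally an extension of $\cI^i\otimes\mathcal Z^i(Q/\cI Q)$ by $\cI^{i+1}Q^i$, where $\mathcal Z^i$ denotes cycles. The complex $Q/\cI Q$ is the pullback of $P\otimes k(x)$ to $\PP$. The connecting maps of our sequence vanish after tensoring with $k(x)$, so the sequences of cycles are short exact. The claim follows.

Let $K$ be a flat resolution of $k(x)$ with $K^0=\cO_X$, and let $G=K/\cO_X$. As $k(x)$ is a ring object, the sequence
\[
0\to P\to K\otimes P\to G\otimes P\to0
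\]
gives a functorial preenvelope triangle. Since $\Phi(K\otimes P)$ is acyclic, its connecting morphism is a natural isomorphism $\theta\colon\Phi(G\otimes P)\to\Sigma\Phi(P)$. For a chain map $g\colon P\to P'$, pushout gives a termwise split and $B$-split sequence $0\to P'\to P''\to G\otimes P\to0$. The distinguished triangles of $\SKB$ are those isomorphic to some $P\to P'\to P''\to G\otimes P$. By the claim and by naturality of connecting morphisms, the triangle
\[
\Phi(P')\longrightarrow\Phi(P'')\longrightarrow\Phi(G\otimes P)\xrightarrow{\ \Sigma\Phi(g)\circ\theta\ }\Sigma\Phi(P')
\]
is distinguished. Rotating it shows that $\underline\Phi$ is exact, with $-\theta$ as suspension isomorphism.

\smallbreak
\emph{Full faithfulness.} By rigidity, it suffices to treat morphisms out of $\unit$. Put $\Psi(P)=Q\cap\Phi(P)$. Its terms are $Q^i$ for $i<0$ and $\Phi(P)^i$ for $i\ge0$. Its cohomology sheaves are those of $Q$ in degrees $\le0$ and those of $\Phi(P)$ in degrees $>0$. Chain homotopies preserve both $Q$ and $\Phi(P)$. Therefore $\Psi(P)$, $Q/\Psi(P)$ and $\Phi(P)/\Psi(P)$ are functors of $P\in\cK$. The two quotients are supported on $\PP$, so they can be computed from a minimal model near $x$. Their non-zero terms are then
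\begin{equation}\label{eq:quotients}
Q^i/\cI^iQ^i\quad(i\ge1)\qquad\text{and}\qquad\cI^iQ^i/Q^i\quad(i\le-1),
\end{equation}
respectively. The first quotient has no hypercohomology in degrees $\le0$. With Recollection~\ref{rec:Orlov}, this gives
\[
H^0(X',\Psi P)\cong H^0(X',Q)\cong\Hom_\cK(\unit,P).
\]

For $i\leq-1$, the sheaf $\cI^i/\cO_{X'}$ is filtered by the $\cO_\PP(j)$ with $i\le j\le-1$. Its cohomology is therefore concentrated in degree $n-1$. It is zero if $i>-n$, and one-dimensional over $k(x)$ if $i=-n$. Hence $H^0(X',\Phi P/\Psi P)=0$, and $H^{-1}(X',\Phi P/\Psi P)$ is a quotient of
\[
P^{-n}\otimes k(x)=H^{-n}(P\otimes k(x))\cong\Hom_\cK(B,P).
\]
The last isomorphism comes from the self-duality $B^\vee\cong\Sigma^{-n}B$ of the Koszul complex. The quotient map is natural, because every morphism of $\cK$ is represented near $x$ by a chain map of minimal complexes. We thus have an exact sequence, natural in $P\in\cK$,
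\[
\Hom_\cK(B,P)\longrightarrow\Hom_\cK(\unit,P)\longrightarrow\Hom_{\Perf(X')}(\unit,\Phi P)\longrightarrow0 .
\]
The second map sends $\id_\unit$ to $\id_\unit$, so by Yoneda's lemma it is the map given by $\Phi$. By Yoneda's lemma again, the first map is composition with a morphism $\unit\to B$. So $\Phi$ is surjective on morphisms out of $\unit$, and every such morphism killed by $\Phi$ is killed by $\pi$. Hence $\underline\Phi$ is fully faithful.

\smallbreak
\emph{Essential surjectivity.} The essential image is now a full triangulated subcategory. It contains $\Phi(\Sigma^{-j}\unit)=\Sigma^{-j}\cI^j$ for every $j$, and hence every $\cO_\PP(j)$. By \eqref{eq:quotients} it contains $\Phi(P)/\Psi(P)$ and $Q/\Psi(P)$. So it contains $\Psi(P)$, and then $Q=p^*P$. We conclude by Recollection~\ref{rec:Orlov}.

\smallbreak
Finally, $\Phi$ agrees with $p^*$ over $U$. It also sends a morphism which is invertible on $W$ to one which is invertible on $p^{-1}(W)$. So $p$ is induced by $\pi$.
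\end{proof}

\threestars

The construction can be iterated.

\begin{Lem}\label{lem:iterate}
For objects $B,B'$ of a rigid tt-category $\cK$, the identity on objects defines a tt-equivalence between $\St{\cK}{B\oplus B'}$ and the stable category of $\SKB$ relative to $\pi B'$.
\end{Lem}

\begin{proof}
As additive tensor categories, both are the quotient of $\cK$ by the morphisms which factor through $(B\oplus B')\otimes\cK$. A $(B\oplus B')$-split triangle is $B$-split, so it has an image-triangle in $\SKB$. The latter is $\pi B'$-split, since its first map is a split monomorphism after tensoring with $B'$. This assignment is functorial and takes preenvelope triangles to preenvelope triangles. By Recollection~\ref{rec:stable}(2) and~(3), it identifies the two suspensions and the image-triangles of the two quotients.
\end{proof}

\begin{Thm}\label{thm:noetherian}
Let $X$ be a smooth variety over an algebraically closed field and let $\cK=\Perf(X)$.
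\begin{enumerate}[\rm(a)]
\item If $X'\to X$ is a finite composite of blow-ups of closed points, then there is a tt-equivalence $\Perf(X')\cong\SKB$ for some $B$ with finite support.
\item Conversely, if $\supp(B)\ne X$ and $\Spc(\SKB)$ is noetherian, then $\SKB\cong\Perf(X')$ for such a composite $X'\to X$.
\end{enumerate}
\end{Thm}

\begin{proof}
We may assume $\dim X\ge1$.

(a) We argue by induction on the number of blow-ups. Suppose that $\Perf(X')\cong\SKB$, by an equivalence which is given by pullback away from a finite subset of $X$. For a closed point $x'\in X'$, the sheaf $k(x')$ corresponds to some $\pi B'$, and $B'$ has finite support. By Lemma~\ref{lem:iterate} and Theorem~\ref{thm:blow-up}, $\St{\cK}{B\oplus B'}\cong\Perf(\mathrm{Bl}_{x'}X')$, by an equivalence of the same kind.

(b) Let $x\in\supp(B)$ be a closed point. Then $k(x)$ is $B$-projective, since $B\otimes k(x)$ is a non-zero sum of shifts of $k(x)$. So $\SKB=\St{\cK}{k(x)\oplus B}$. By Lemma~\ref{lem:iterate} and Theorem~\ref{thm:blow-up}, replacing the pair $(X,B)$ by $(\mathrm{Bl}_xX,\Phi B)$ does not change the relative stable category. We must show that finitely many such steps lead to $B=0$.

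If $X$ is a curve, then $B$ is a sum of shifts of sheaves $\cO_X/\gm_x^j$. By \eqref{eq:minimal}, the step at $x$ lowers each such $j$ by one, and we are done. So let $\dim X\ge2$.

We claim that there is no infinite sequence of steps $(X_j,B_j)$, with centres $x_j\in\supp(B_j)$, in which each $x_{j+1}$ lies over $x_j$. Given such a sequence, let $\cN_j\subseteq\SKB$ consist of the objects which become $B_j$-projective on $X_j\smallsetminus\{x_j\}$. By Theorem~\ref{thm:loc}, this is a thick $\otimes$-ideal generated by one object. Let $\PP\subset X_{j+1}$ be the exceptional divisor, with ideal $\cI$. We have $X_j\smallsetminus\{x_j\}=X_{j+1}\smallsetminus\PP$, and $\Phi$ is the identity over this open. Hence $\cN_{j+1}\subseteq\cN_j$, and the cone of $\cI\to\cO_{X_{j+1}}$, taken in the relative stable category, belongs to $\cN_j$.

This cone does not belong to $\cN_{j+1}$. Otherwise, let $O$ be the local ring at the generic point of $\PP$, a point different from $x_{j+1}$. A uniformizer would then be invertible in $\St{\Perf(O)}{B_{j+1}}$. But the unit of this category has endomorphism ring $O$, because traces on the torsion complex $B_{j+1}$ vanish. So the supports of the generators of the $\cN_j$ form a strictly decreasing chain of closed subsets of the noetherian space $\Spc(\SKB)$. This proves the claim.

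The claim applies equally to every pair reached after finitely many steps. So the support of the object in such a pair contains no curve, since following the strict transforms of a curve would give an infinite sequence as above. These supports are therefore finite. Now proceed in rounds, blowing up all points of the support in each round. If the support never became empty, the inverse limit of these non-empty finite sets would provide points $x_0,x_1,\dots$, each lying over the previous one. Since $\Phi$ is local on the base, this would contradict the claim.
\end{proof}

\end{document}
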